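\documentclass[a4paper,12pt,reqno]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\R{\mathbb{R}}

\title{A mean value proof of the decay estimates\\
for classical and fractional time-derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Affili and Valdinoci on the
power-law decay of solutions of evolution equations driven by a convex
combination of a classical and a Caputo time-derivative.

The proof subtracts a chord from the Lebesgue norm of the solution and
looks at a maximum point of the difference, as in Lagrange's mean value
theorem. This replaces both the power-law barrier and the comparison
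lemmas of the earlier argument, and it gives an explicit constant.
\end{abstract}

\section{Introduction and main results}

\subsection{Setting of the problem}

Memory slows down diffusion: on a bounded domain, a fractional
time-derivative typically turns exponential decay into a power law.
Affili and Valdinoci~\cite{AV}, building on~\cite{VZ,DVV}, proved a
power-law bound for every spatial operator, real or complex, local or
nonlocal, that satisfies one coercivity inequality. The purpose of this
note is to prove their theorem in a simpler way.

Fix $\alpha\in(0,1)$ and $\lambda_1,\lambda_2\ge0$ with
$\lambda_1+\lambda_2=1$. With the normalization of~\cite{AV}, set
\[
\partial_t^\alpha f(t):=\frac{d}{dt}\int_0^t
\frac{f(\tau)-f(0)}{(t-\tau)^\alpha}\,d\tau,
\qquad L:=\lambda_1\partial_t^\alpha+\lambda_2\partial_t .
\]
Given a bounded open set $\Omega\subset\R^n$, a datum
$u_0\in L^\infty(\R^n)$ supported in $\Omega$, and a possibly nonlinear
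operator $\mathcal N$, we study complex valued solutions of
\begin{equation}\label{problem}
\begin{cases}
Lu+\mathcal N[u]=0 & \text{in }\Omega\times(0,+\infty),\\
u=0 & \text{in }(\R^n\setminus\Omega)\times(0,+\infty),\\
u(\cdot,0)=u_0 & \text{in }\R^n.
\end{cases}
\end{equation}

\subsection{Notation and structural assumptions}

Let $s\in[1,+\infty)$. We write $u(t)$ for $u(\cdot,t)$ and
$\|\cdot\|$ for the norm of $L^s(\Omega)$. The hypothesis
of~\cite{AV} is that, for some $\gamma,C>0$ and all $t>0$,
\begin{equation}\label{structure}
\|u(t)\|^{s-1+\gamma}\le
C\int_\Omega |u(x,t)|^{s-2}\,
\Re\{\bar u(x,t)\,\mathcal N[u](x,t)\}\,dx,
\end{equation}
where $|u|^{s-2}\bar u$ is taken to be $0$ when $u=0$.

As in~\cite{AV}, solutions are strong solutions. Precisely, we use that
$t\mapsto u(t)\in L^s(\Omega)$ is continuous on $[0,+\infty)$ and
differentiable on $(0,+\infty)$. Solutions that satisfy the equation
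only for almost every $t$ are treated in Remark~\ref{rem:ae}.

The function $\|u(t)\|$ may have corners, if $s=1$ or if $u(t)=0$. It
does have finite one-sided derivatives at each $t>0$, because
$\|u(t+h)\|$ differs by $o(h)$ from the convex function
$h\mapsto\|u(t)+h\,\partial_tu(t)\|$. We therefore call
$f:[0,+\infty)\to\R$ \emph{admissible} if it is continuous and has finite
one-sided derivatives at each $t>0$. At a corner, $\partial_tf$ means
the left derivative.

\subsection{Main results}

The following is Theorem~1.1 of~\cite{AV}, supplemented with the
explicit bound~\eqref{explicit}.

\begin{theorem}\label{thm:main}
Let $u$ solve~\eqref{problem} and satisfy~\eqref{structure}. Then, for
all $t>0$,
\begin{equation}\label{diffineq}
(\lambda_1\partial_t^\alpha+\lambda_2\partial_t)\|u(t)\|
\le-\frac{\|u(t)\|^\gamma}{C}
\end{equation}
and
\begin{equation}\label{explicit}
\|u(t)\|^\gamma\le
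C\left(\frac{\lambda_1}{(1-\alpha)\,t^\alpha}+\frac{\lambda_2}{t}\right)
\big(\|u_0\|-\|u(t)\|\big).
\end{equation}
In particular,
\begin{equation}\label{decay}
\|u(t)\|\le\frac{C_*}{1+t^{\alpha/\gamma}}\qquad\text{for all }t>0,
\end{equation}
where $C_*>0$ depends only on $C$, $\gamma$, $\alpha$ and $\|u_0\|$.
\end{theorem}

Without memory, \eqref{diffineq} can be integrated directly. This gives
the companion result, Theorem~1.2 of~\cite{AV}.

\begin{theorem}\label{thm:classic}
In Theorem~\ref{thm:main}, assume also that $\lambda_1=0$. Then, for all
$t>0$,
\[
\|u(t)\|\le C_*\,e^{-t/C}\quad\text{if }\gamma\le1,
\qquad
\|u(t)\|\le\frac{C_*}{1+t^{1/(\gamma-1)}}\quad\text{if }\gamma>1,
\]
where $C_*>0$ depends only on $C$, $\gamma$ and $\|u_0\|$.
\end{theorem}

\subsection{Applications}

In~\cite{AV} these theorems are applied to porous medium, Kirchhoff and
magnetic operators by checking~\eqref{structure}. That step concerns
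only the space variables, and we do not repeat it. Whenever it applies,
\eqref{explicit} holds too. For instance, if $\mathcal N=-\Delta$ and
$s=2$, then \eqref{structure} is the Poincar\'e inequality, with
$\gamma=1$ and $1/C$ equal to the first Dirichlet eigenvalue $\mu$. For
$\lambda_2=0$ we get
\[
\|u(t)\|\le\frac{\|u_0\|}{1+(1-\alpha)\,\mu\,t^\alpha}.
\]

\subsubsection{Comparison with the existing literature}

The main work in Theorem~\ref{thm:main} is the passage
from~\eqref{diffineq} to~\eqref{decay}. The standard method is due to
Vergara and Zacher~\cite[Lemma~2.6 and Section~7]{VZ}. One glues a
constant to a multiple of $t^{-\alpha/\gamma}$, estimates the Caputo
derivative of this barrier on several time ranges, chooses the gluing
time so as to obtain a supersolution, and applies a nonlinear comparison
principle. Dipierro, Valdinoci and Vespri~\cite{DVV} quote these results
to treat $\lambda_2=0$. Affili and Valdinoci quote the barrier, check it
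against the classical derivative, and prove comparison lemmas for the
mixed and the classical operator.

Later work also proceeds by comparison. Meng and Zhou~\cite{MZ} use it
for weak solutions of mixed equations, and Ignat~\cite{Ignat} takes the
scalar decay estimate from the barriers of~\cite{VZ}. For
$\lambda_2=0$, Shi and Zhou~\cite{SZ} replace the power by a general
increasing nonlinearity. They construct the solution of the scalar
equation, prove that it is monotone, find its exact asymptotics by a
Tauberian theorem, and compare subsolutions with it. (They also give a
second proof of convergence to zero, which we have not examined.) Our
argument allows general nonlinearities as well, but it does not give
their exact asymptotic constant.

For the solution of the linear scalar equation, bounds of the same shape
as~\eqref{explicit} are known~\cite[Lemma~6.1]{VZ}. They have a short
proof, recalled in~\cite[Section~2]{Ignat}, which uses that this solution
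is monotone. That proof does not apply to~\eqref{diffineq}, since the
sign of a Caputo derivative does not imply monotonicity~\cite{Diethelm}.

The tools used below are all known. The sign of the Caputo derivative at
a maximum point is Luchko's extremum principle~\cite{Luchko}; see
also~\cite{AlRefai,Webb}. The norm inequality behind~\eqref{diffineq} is
due to~\cite[Section~3]{VZ}. Our derivation of it condenses the H\"older
argument of~\cite{AV} by means of a supporting hyperplane, as is done for
convex Lyapunov functions in~\cite{Gomoyunov,TT}. What we add is the use
of the chord in Lemma~\ref{lem:chord}, which we have not seen elsewhere
in this context. It selects an earlier time at which the function is at
least as large as at the final time and its derivative is not too
negative. As a result, the only Caputo derivative that has to be computed
is that of a linear function, and all values of $\gamma$, $\lambda_1$ and
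$\lambda_2$ are treated together.

\section{Proofs}

For admissible $f$ we have the usual
representation\footnote{Here is a proof, for continuous $f$ with
$f(\tau)-f(t)=O(|\tau-t|)$ at the given point $t>0$. Subtracting a
constant, assume that $f(t)=0$. The term $-f(0)$ in the definition of
$\partial_t^\alpha f$ contributes $-f(0)t^{-\alpha}$. In the difference
quotient of $r\mapsto\int_0^rf(\tau)(r-\tau)^{-\alpha}\,d\tau$ between $t$
and $t+h$, the range $\tau>t-2|h|$ contributes $O(|h|^{1-\alpha})$. On
the remaining range, the difference quotient of the kernel is at most
$4(t-\tau)^{-1-\alpha}$ in absolute value. Dominated convergence then
gives the limit $-\alpha\int_0^tf(\tau)(t-\tau)^{-1-\alpha}\,d\tau$.}
\begin{equation}\label{marchaud}
Lf(t)=\lambda_1\left(\frac{f(t)-f(0)}{t^\alpha}
+\alpha\int_0^t\frac{f(t)-f(\tau)}{(t-\tau)^{1+\alpha}}\,d\tau\right)
+\lambda_2\,\partial_tf(t).
\end{equation}
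We need two consequences of it. First, for $t>0$,
\begin{equation}\label{max}
\text{if $f\le f(t)$ on $[0,t]$, then $Lf(t)\ge0$,}
\end{equation}
since each term in~\eqref{marchaud} is then nonnegative. Second, $L$ maps
the function $\tau\mapsto\tau$ to
\[
\ell(t):=\frac{\lambda_1\,t^{1-\alpha}}{1-\alpha}+\lambda_2,
\]
which is positive and nondecreasing on $(0,+\infty)$.

\begin{lemma}\label{lem:chord}
Let $\Phi:[0,+\infty)\to[0,+\infty)$ be nondecreasing, and let $v\ge0$ be
admissible, with $Lv\le-\Phi(v)$ on $(0,+\infty)$. Then
\[
\Phi(v(T))\le\frac{v(0)-v(T)}{T}\,\ell(T)\qquad\text{for all }T>0.
\]
\end{lemma}

\begin{proof}
Let $m:=(v(0)-v(T))/T$. The function $v(\tau)+m\tau$ has the same value
at $0$ and at $T$, so it attains its maximum over $[0,T]$ at some
$t\in(0,T]$. By~\eqref{max} we have $Lv(t)+m\,\ell(t)\ge0$, whence
\begin{equation}\label{key}
\Phi(v(t))\le m\,\ell(t).
\end{equation}
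In particular $m\ge0$, and maximality gives
$v(t)\ge v(T)+m(T-t)\ge v(T)$. Therefore
$\Phi(v(T))\le\Phi(v(t))\le m\,\ell(t)\le m\,\ell(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v(\tau):=\|u(\tau)\|$ and fix $t>0$. If $v(t)=0$, then
\eqref{diffineq} is~\eqref{max} applied to $-v$. Otherwise, set
\[
g(\tau):=v(t)^{1-s}\int_\Omega|u(x,t)|^{s-2}\,
\Re\{\bar u(x,t)\,u(x,\tau)\}\,dx .
\]
By H\"older's inequality $g\le v$, with equality at $t$, so~\eqref{max}
applies to $g-v$. Moreover, $g(\tau)$ is a fixed bounded real-linear
functional of $u(\tau)$, and such a functional commutes with $L$. Hence,
by~\eqref{problem} and~\eqref{structure},
\[
Lv(t)\le Lg(t)
=-v(t)^{1-s}\int_\Omega|u(x,t)|^{s-2}\,
\Re\{\bar u(x,t)\,\mathcal N[u](x,t)\}\,dx
\le-\frac{v(t)^\gamma}{C}.
\]
This proves~\eqref{diffineq}, and Lemma~\ref{lem:chord} with
$\Phi(r):=r^\gamma/C$ gives~\eqref{explicit}.

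{F}rom~\eqref{explicit} we read that $v(t)\le\|u_0\|$ for all $t>0$, and
that $t^\alpha v(t)^\gamma\le C\|u_0\|/(1-\alpha)$ for $t\ge1$. Thus
\[
(1+t^{\alpha/\gamma})\,v(t)\le
2\|u_0\|+\left(\frac{C\,\|u_0\|}{1-\alpha}\right)^{1/\gamma}
\qquad\text{for all }t>0,
\]
which is~\eqref{decay}.
\end{proof}

We turn to the case of the classical derivative.

\begin{proof}[Proof of Theorem~\ref{thm:classic}]
A continuous function with nonpositive left derivative is nonincreasing:
this is the step $m\ge0$ in the proof of Lemma~\ref{lem:chord}, with
$L=\partial_t$, on an arbitrary interval. By~\eqref{diffineq}, this
applies to $v(t):=\|u(t)\|$.

Fix $T>0$. We may assume that $v(T)>0$, so that $v>0$ on $[0,T]$. There
the function $t/C-\int_{v(t)}^{v(0)}r^{-\gamma}\,dr$ also has nonpositive
left derivative, and so
\[
\frac TC\le\int_{v(T)}^{v(0)}\frac{dr}{r^\gamma}.
\]
If $\gamma\le1$, we use $r^{-\gamma}\le1+1/r$ and obtain
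$v(T)\le v(0)\,e^{v(0)}\,e^{-T/C}$. If $\gamma>1$, the integral is at
most $v(T)^{1-\gamma}/(\gamma-1)$, and we can take
$C_*:=v(0)+(C/(\gamma-1))^{1/(\gamma-1)}$.
\end{proof}

We close with an extension that is not needed for the proofs above.

\begin{remark}\label{rem:ae}
Suppose only that $u\in W^{1,1}_{\rm loc}([0,+\infty);L^s(\Omega))$ and
that the equation and~\eqref{structure} hold for almost every $t$. Then
\eqref{diffineq} holds almost everywhere, while \eqref{explicit}
and~\eqref{decay} still hold for all $t>0$.

Indeed, the proof of~\eqref{diffineq} works at almost every $t$, since
$u$ and $v:=\|u\|$ are differentiable almost everywhere. Extend $v$ by
$v(0)$ to negative times and consider the $C^1$ function
$v_h(t):=\frac1h\int_{t-h}^tv$. Since $v$ is locally absolutely
continuous, $\partial_t^\alpha v$ is the convolution of $v'$ with
$t^{-\alpha}$. Hence, with $\Phi(r):=r^\gamma/C$,
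\[
Lv_h(t)=\frac1h\int_{t-h}^tLv\le-\frac1h\int_{t-h}^t\Phi(v)
\qquad\text{for }t>h.
\]
Take $m>(v(0)-v(T))/T$, and let $t_h$ maximize $v_h(\tau)+m\tau$ over
$[0,T]$. Along a sequence $h\to0$, the points $t_h$ converge to a maximum
point $t$ of $v(\tau)+m\tau$, and $t>0$ by the choice of $m$.
Applying~\eqref{max} at $t_h$ and passing to the limit gives~\eqref{key}.
As in Lemma~\ref{lem:chord}, it follows that $\Phi(v(T))\le m\,\ell(T)$,
and we let $m$ decrease to $(v(0)-v(T))/T$.
\end{remark}

\end{document}
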